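\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Oscillating curves and the Neumann--Zagier form]{A short proof that the Neumann--Zagier form counts intersections of oscillating curves}
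\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathews and Purcell showed that the Neumann--Zagier symplectic form of an ideally triangulated 3-manifold computes intersection numbers of oscillating curves on a Heegaard surface. We give a short elementary proof of their theorem, in the same generality. Twice any abstract oscillating curve is a combination of explicit curves, each lying in one tetrahedron, plus a remainder. For the explicit curves the theorem takes a few lines to check, and for remainders it follows from a reflection symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Thurston described hyperbolic structures on an ideally triangulated 3-manifold by means of equations attached to its edges and cusps~\cite{Thurston}. The coefficients of these equations are vectors in a space $\V$ with two dimensions for each tetrahedron. Neumann and Zagier found a symplectic form $\omega$ on $\V$ under which the edge vectors are orthogonal to all edge and cusp vectors, while two cusp vectors pair to twice the intersection number of the corresponding curves~\cite{NZ}. For further proofs and generalisations, see Neumann~\cite{Neumann}, Choi~\cite{Choi}, Dimofte and van der Veen~\cite{DV}, and Garoufalidis and Zickert~\cite{GZ}.

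Mathews and Purcell enlarged the supply of curves~\cite{MP}. Their \emph{oscillating curves} lie on a train track in a Heegaard surface. They may leave the boundary of the manifold and travel along an edge of the triangulation, reversing orientation on the way. More generally, an \emph{abstract} oscillating curve is any integer solution of the matching equations of the track. Such a curve $\zeta$ has a combinatorial holonomy $h(\zeta)\in\V$, and two of them have an intersection number $\zeta\cdot\zeta'$. In this paper we give a new proof of the main theorem of \cite{MP}, which is Theorem~5.3 there.

\begin{named}{Theorem~\ref{Thm:Main}}[Mathews--Purcell]
Let $M$ be the interior of a compact oriented 3-manifold, with an ideal triangulation. Then all abstract oscillating curves $\zeta,\zeta'$ satisfy
\[
\omega(h(\zeta),h(\zeta'))=2\,\zeta\cdot\zeta'.
\]
\end{named}

As in \cite{MP}, the boundary components may have any genus, edges may be inessential, and two faces of one tetrahedron may be glued together. The orientation is needed to define the two sides. The construction of duals to the edge vectors in \cite[Section~7]{MP} is an application of this theorem, and we do not revisit it.

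\subsection{Dumbbells and reflections}
The holonomy of a curve depends only on its weights on the \emph{corner branches}, which cut off the corners of the boundary triangles. Our proof rests on two observations.

First, each corner branch belongs to a curve, which we call a \emph{dumbbell}, having weight $2$ on that branch and weight $0$ on every other corner branch. A dumbbell lies in one tetrahedron, and its intersection number with an arbitrary curve can be read off directly (Lemma~\ref{Lem:Dumbbell}).

Second, a curve with no weight on corner branches changes sign under the reflection that exchanges two glued faces. The reflection reverses orientation, so two such curves have intersection number zero (Lemma~\ref{Lem:Reflection}).

After doubling, every curve is a combination of dumbbells plus a curve of the second kind, and the theorem follows by bilinearity. Both observations come from the fact that a face has an odd number of edges.

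\subsection{Earlier proofs}
The proof in \cite[Section~6]{MP} extends the method of Choi~\cite{Choi}. It expands both sides in the weights of both curves, converts sums over pairs of triangles into sums over faces by a case analysis, and matches the results through a series of rearrangements. It takes about fourteen pages in the published version. Cancellation between glued faces is used there too. Here it is needed only for curves with no corner weights, where it takes place term by term, and neither side is ever expanded for a general pair of curves.

The closest work in spirit is that of Dimofte and van der Veen~\cite{DV}. They realise $\omega$ as the intersection form on double covers of the boundaries of the tetrahedra, branched at one point in each face. They show that the odd homology of a double cover of the Heegaard surface injects into the homology of these covers, preserving intersections, with finite 2-torsion cokernel. This is a homological counterpart of Theorem~\ref{Thm:Main}. To deduce the theorem from it, one must construct the covers and the injection, lift the train track, and identify the holonomy and the local intersection numbers with their homological versions. Our dumbbells are modelled on their cycles enclosing the two branch points beside an edge. However, we need no covers or homology, and we use no result of \cite{DV} or \cite{MP}.

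\subsection{Organisation}
Sections~\ref{Sec:Tracks} and~\ref{Sec:Triangulation} set out the definitions, all of which are from \cite{MP}. Section~\ref{Sec:Proof} contains the whole proof. In Section~\ref{Sec:Matrix} we use dumbbells to interpret the entries of the Neumann--Zagier matrix.

\section{Switches, stations, and intersection numbers}\label{Sec:Tracks}

An \emph{enhanced train track} is a graph embedded in an oriented surface. Its edges, called \emph{branches}, are oriented, and its vertices are of two kinds.

A \emph{$k$-switch} meets branches $\gamma_0,\dots,\gamma_k$ in anticlockwise order, with $\gamma_0$ tangent in one direction and the rest tangent in the opposite direction. A \emph{station} meets four branches, one in each quadrant of a pair of axes. The horizontal axis separates the two \emph{ends} of the station, and the vertical axis separates its two \emph{sides}. At a given vertex, put $\epsilon_\gamma=1$ if the branch $\gamma$ points away from the vertex, and $\epsilon_\gamma=-1$ if it points towards it.

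A \emph{chain} is an integer combination $\sum n_\gamma\gamma$ of branches, and $n_\gamma$ is its \emph{weight} on $\gamma$.

\begin{definition}\label{Def:Curve}
A chain is an \emph{abstract oscillating curve} if the numbers $\epsilon_\gamma n_\gamma$ sum to zero at each switch, and have the same sum over the two ends of each station.
\end{definition}

These chains form an abelian group. From now on we call them simply \emph{curves}.

\begin{definition}\label{Def:Intersection}
Let $\ip{\,\cdot\,}{\,\cdot\,}$ be the antisymmetric bilinear form on chains obtained by adding the following local contributions.
\begin{enumerate}
\item At a $k$-switch, $\ip{\gamma_i}{\gamma_j}=\epsilon_{\gamma_i}\epsilon_{\gamma_j}$ for $1\le i<j\le k$.
\item At a station, $\ip{\delta}{\gamma}=\epsilon_\gamma\epsilon_\delta$ when $\gamma$ and $\delta$ lie on the same side and $\delta$ immediately follows $\gamma$ in anticlockwise order.
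\end{enumerate}
Pairs of branches not mentioned contribute zero. The \emph{intersection number} of curves $\zeta,\zeta'$ is defined by $2\,\zeta\cdot\zeta'=\ip{\zeta}{\zeta'}$.
\end{definition}

Without stations, this is the usual intersection pairing on a train track; see Penner and Harer~\cite{PH}.

\section{Triangulations, train tracks, and holonomy}\label{Sec:Triangulation}

Fix an ideal triangulation of $M$. By vertices, edges and faces we mean those of the tetrahedra \emph{before} gluing. Each face $F$ is glued to a face $\wh F\neq F$, possibly of the same tetrahedron, by a map that reverses orientation.

Cyclic orders are always viewed from outside the tetrahedron. Call an ordering $(i,j,k,l)$ of the vertices of a tetrahedron \emph{positive} if the edges $ij,ik,il$ are in anticlockwise order around $i$. In that case $(i,k,j)$ and $(i,j,l)$ are clockwise orderings of the two faces containing $ij$.

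\subsection{The train track}
Truncate the vertices of each tetrahedron and remove thin neighbourhoods of its edges. The boundary of the resulting polyhedron consists of a triangle at each vertex, a hexagon in each face, and a collar around each hexagon. When the hexagons are glued in pairs, the triangles and collars form the Heegaard surface.

Each vertex $p$ of a face $F$ gives three switches: a 2-switch in the triangle at $p$, beside the collar of $F$; a 3-switch in that collar; and a 1-switch on the boundary of the hexagon. Each edge $pq$ of $F$ gives a station on the boundary of the hexagon. The 1-switches and stations of $F$ are shared with $\wh F$. The two sides of the station on $pq$ correspond to $F$ and $\wh F$, and its two ends to $p$ and $q$.

There are four kinds of branches, shown on the left of Figure~\ref{Fig:Face}. We also name the weights of a chain on each.
\begin{itemize}
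\item The \emph{corner branch} $\kappa_{ij}$, with weight $x_{ij}$, lies in the triangle at $i$ and cuts off the corner at the edge $ij$. For $(i,j,k,l)$ positive, it runs from the 2-switch of the face $ijl$ to that of the face $ijk$.
\item The \emph{stem} $\sigma_p$ of $F$, with weight $u_p$, runs from the 2-switch at $p$ to the 3-switch.
\item The \emph{central branch} $\gamma_p$ of $F$, with weight $n_p$, runs from the 3-switch at $p$ to the 1-switch.
\item The \emph{long branch} $\gamma_{pq}$ of $F$, with weight $n_{pq}$, runs from the 3-switch at $p$ to the station on $pq$.
\end{itemize}
A hat denotes the branch or weight of $\wh F$ that corresponds under the gluing.

\begin{figure}
\begin{tikzpicture}[scale=0.9,br/.style={thick,-stealth,shorten >=2.5pt},every node/.style={font=\footnotesize}]
\fill[black!10] (0:1.386)--(60:1.386)--(120:1.386)--(180:1.386)--(240:1.386)--(300:1.386)--cycle;
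\foreach \ang in {0,120,240}{
\begin{scope}[rotate=\ang]
\draw[br] (0,3.1)--(0,2.3);
\draw[br] (0,2.3)--(0,1.2);
\draw[br] (0,2.3) .. controls (0,1.5) and (1.35,1.9) .. (30:1.2);
\draw[br] (0,2.3) .. controls (0,1.5) and (-1.35,1.9) .. (150:1.2);
\draw[br] (0,3.1) .. controls (0,3.5) and (0.3,3.7) .. (0.8,3.8);
\draw[br] (-0.8,3.8) .. controls (-0.3,3.7) and (0,3.5) .. (0,3.1);
\fill (0,3.1) circle (1.8pt);
\fill (0,2.3) circle (1.8pt);
\fill (0,1.2) circle (1.8pt);
\filldraw[fill=white] (30:1.2) circle (2.8pt);
\end{scope}}
\node at (0,0) {$F$};
\node at (90:0.85) {$p$};
\node at (-30:0.85) {$q$};
\node at (210:0.85) {$r$};
\node at (0.35,2.7) {$\sigma_p$};
\node at (0.32,1.4) {$\gamma_p$};
\node at (1.3,1.7) {$\gamma_{pq}$};
\node at (-1.3,1.7) {$\gamma_{pr}$};
\node at (2.1,0.25) {$\gamma_{qp}$};
\node at (1.2,3.8) {$\kappa_{pq}$};
\node at (-1.2,3.8) {$\kappa_{pr}$};
\begin{scope}[xshift=7cm]
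\fill[black!10] (0:1.386)--(60:1.386)--(120:1.386)--(180:1.386)--(240:1.386)--(300:1.386)--cycle;
\draw[br] (0,3.1)--(0,2.3);
\fill (0,3.1) circle (1.8pt);
\foreach \ang in {0,120,240}{
\begin{scope}[rotate=\ang]
\draw[br] (0,2.3) .. controls (0,1.5) and (1.35,1.9) .. (30:1.2);
\draw[br] (0,2.3) .. controls (0,1.5) and (-1.35,1.9) .. (150:1.2);
\fill (0,2.3) circle (1.8pt);
\filldraw[fill=white] (30:1.2) circle (2.8pt);
\end{scope}}
\node at (90:0.85) {$p$};
\node at (-30:0.85) {$q$};
\node at (210:0.85) {$r$};
\node at (0.25,2.75) {$2$};
\foreach \ang in {6,54,126,174}{\node at (\ang:2.0) {$1$};}
\foreach \ang in {246,294}{\node at (\ang:2.05) {$-1$};}
\end{scope}
\end{tikzpicture}
\caption{Left: the track around the hexagon of a face $F$, seen from outside the polyhedron. Black dots are switches and white dots are stations. Right: the weights of the lasso $L^F_p$.}
\label{Fig:Face}
\end{figure}

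Let $(p,q,r)$ be a clockwise ordering of the vertices of $F$. The 2-switch at $p$ meets $\sigma_p,\kappa_{pq},\kappa_{pr}$ in anticlockwise order, with $\kappa_{pq}$ leaving and $\kappa_{pr}$ arriving. The 3-switch meets $\sigma_p,\gamma_{pr},\gamma_p,\gamma_{pq}$ in anticlockwise order. At the station on $pq$, the branch $\gamma_{pq}$ immediately follows $\gamma_{qp}$. Thus Definition~\ref{Def:Curve} says that a chain is a curve when, for every $F$ and every clockwise $(p,q,r)$,
\begin{gather}
u_p=x_{pr}-x_{pq},\label{Eqn:Two}\\
u_p=n_p+n_{pq}+n_{pr},\label{Eqn:Three}\\
n_p+\wh n_p=0,\qquad n_{pq}+\wh n_{pq}=n_{qp}+\wh n_{qp}.\label{Eqn:Glue}
\end{gather}
Likewise, Definition~\ref{Def:Intersection} says that the nonzero pairings of branches are, up to antisymmetry,
\begin{gather}
\ip{\kappa_{pr}}{\kappa_{pq}}=1,\label{Eqn:CornerPairing}\\
\ip{\gamma_{pr}}{\gamma_p}=\ip{\gamma_p}{\gamma_{pq}}=\ip{\gamma_{pr}}{\gamma_{pq}}=\ip{\gamma_{pq}}{\gamma_{qp}}=1.\label{Eqn:FacePairing}
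\end{gather}
In particular, stems pair trivially with everything, and central or long branches of different faces pair trivially with each other.

\subsection{The symplectic form and holonomy}
Label the edges of each tetrahedron $a,b,c$, so that opposite edges have equal labels and $a,b,c$ occur anticlockwise around each vertex. The real vector space $\V$ has generators $\ba_t,\bb_t,\bc_t$ for each tetrahedron $t$, with relations $\ba_t+\bb_t+\bc_t=0$. The \emph{Neumann--Zagier form} is the antisymmetric form with
\[
\omega(\ba_t,\bb_t)=\omega(\bb_t,\bc_t)=\omega(\bc_t,\ba_t)=1,
\]
for which generators of different tetrahedra are orthogonal.

The \emph{combinatorial holonomy} $h$ is the linear map from chains to $\V$ that sends a corner branch $\kappa_{ij}$ of $t$ to $\ba_t$, $\bb_t$ or $\bc_t$, according to the label of $ij$, and sends all other branches to zero. If $(i,j,k,l)$ is positive, then the pairs of edges $\{ij,kl\}$, $\{ik,jl\}$, $\{il,jk\}$ are labelled $a,b,c$ in cyclic order. So for any chain $\zeta$,
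\begin{equation}\label{Eqn:Omega}
\omega(h(\kappa_{ij}),h(\zeta))=(x_{ik}+x_{ki}+x_{jl}+x_{lj})-(x_{il}+x_{li}+x_{jk}+x_{kj}).
\end{equation}

\begin{remark}
In \cite{MP}, a vertex $p$ of $F$ is named by the labels $ab$, $bc$ or $ca$ of the two edges of $F$ meeting there. Our corner branches, stems, central branches and long branches are, respectively, their $\gamma_{\Delta(a)}$, $\gamma_{\Delta(ab)}$, $\gamma_k$, $\gamma_{kl}$ and their relabellings. We have oriented the corner branches so that \eqref{Eqn:Two} agrees with the equations of \cite[Section~4.2]{MP}. Reversing all of them would only replace $h$ by $-h$, which does not affect the theorem.
\end{remark}

\begin{theorem}[Mathews--Purcell]\label{Thm:Main}
All abstract oscillating curves $\zeta,\zeta'$ satisfy
\[
\omega(h(\zeta),h(\zeta'))=2\,\zeta\cdot\zeta'.
\]
\end{theorem}

\section{Evaluating $\omega$ using dumbbells}\label{Sec:Proof}

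\subsection{Dumbbells}
In a face $F$ with vertices $p,q,r$, write $\lambda_{pq}=\lambda_{qp}=\gamma_{pq}+\gamma_{qp}$. The \emph{lasso} of $F$ at $p$ is the chain
\[
L^F_p=2\sigma_p+\lambda_{pq}+\lambda_{pr}-\lambda_{qr}.
\]
See the right of Figure~\ref{Fig:Face}. It has equal weights at the two ends of every station, and no weight at any 1-switch. At the 3-switches of $F$, equation \eqref{Eqn:Three} reads $2=1+1$ at $p$, and $0=1-1$ at $q$ and at $r$. So the lasso fails to be a curve only at the 2-switch where its stem begins.

\begin{definition}
Let $\kappa=\kappa_{ij}$ be a corner branch, with $(i,j,k,l)$ positive. Its \emph{dumbbell} is
\[
D_\kappa=2\kappa_{ij}+L_i^{ijk}-L_i^{ijl}.
\]
\end{definition}

The branch $\kappa_{ij}$ runs from the start of the stem of $L_i^{ijl}$ to the start of the stem of $L_i^{ijk}$. The weights therefore balance at those two switches as well, and $D_\kappa$ is a curve. This holds even when $ijk$ is glued to $ijl$, since each lasso satisfies \eqref{Eqn:Glue} by itself. The only corner branch in $D_\kappa$ is $\kappa$, so $h(D_\kappa)=2h(\kappa)$.

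\begin{lemma}\label{Lem:Dumbbell}
For every corner branch $\kappa$ and every curve $\zeta$,
\[
\ip{D_\kappa}{\zeta}=\omega(h(D_\kappa),h(\zeta)).
\]
\end{lemma}

\begin{proof}
All weights below are those of $\zeta$. Let $(p,q,r)$ be clockwise in a face $F$. By \eqref{Eqn:FacePairing} and \eqref{Eqn:Three},
\[
\ip{\lambda_{pq}}{\zeta}=(n_{qp}-n_p-n_{pr})+(n_q+n_{qr}-n_{pq})=u_q-u_p.
\]
Apply this to all three edges of $F$, and then use \eqref{Eqn:Two}:
\begin{align*}
\ip{L^F_p}{\zeta}&=(u_q-u_p)+(u_p-u_r)-(u_r-u_q)\\
&=2(u_q-u_r)=2(x_{qp}+x_{rp}-x_{qr}-x_{rq}).
\end{align*}
The last expression is symmetric in $q$ and $r$, so it is valid for either ordering of them. Now let $\kappa=\kappa_{ij}$ with $(i,j,k,l)$ positive. By \eqref{Eqn:CornerPairing} we have $\ip{\kappa_{ij}}{\zeta}=x_{ik}-x_{il}$, and hence
\[
\tfrac12\ip{D_\kappa}{\zeta}=(x_{ik}-x_{il})+(x_{ji}+x_{ki}-x_{jk}-x_{kj})-(x_{ji}+x_{li}-x_{jl}-x_{lj}).
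\]
The terms $x_{ji}$ cancel, leaving the right side of \eqref{Eqn:Omega}. Since $h(D_\kappa)=2h(\kappa)$, this proves the lemma.
\end{proof}

\subsection{Curves without corners}
Call a curve \emph{cornerless} if it has weight zero on every corner branch.

\begin{lemma}\label{Lem:Reflection}
If $\rho$ and $\rho'$ are cornerless curves, then $\ip{\rho}{\rho'}=0$.
\end{lemma}

\begin{proof}
The stem weights of $\rho$ vanish by \eqref{Eqn:Two}. Take glued faces $F,\wh F$, and put $w_{pq}=n_{pq}+\wh n_{pq}$. By \eqref{Eqn:Glue}, $w_{pq}=w_{qp}$. Adding \eqref{Eqn:Three} for $F$ to the same equation for $\wh F$, and using $n_p+\wh n_p=0$, gives $w_{pq}+w_{pr}=0$ at each vertex $p$. So any two of the three numbers $w_{pq},w_{qr},w_{rp}$ sum to zero, and all three vanish. Thus the weights of $\rho$ on $\wh F$ are the negatives of its weights on $F$. The same is true of $\rho'$.

The gluing reverses cyclic order, so \eqref{Eqn:FacePairing} gives $\ip{\wh\gamma}{\wh\delta}=-\ip{\gamma}{\delta}$ for all central or long branches $\gamma,\delta$ of $F$. Each term of $\ip{\rho}{\rho'}$ coming from $\wh F$ is therefore $(-1)^3$ times the corresponding term from $F$. There are no terms from corner branches, so everything cancels.
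\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Consider the antisymmetric bilinear form on curves
\[
\beta(\zeta,\zeta')=\ip{\zeta}{\zeta'}-\omega(h(\zeta),h(\zeta')).
\]
We must show that it is zero. By Lemma~\ref{Lem:Dumbbell}, it vanishes when either argument is a dumbbell. Given curves $\zeta,\zeta'$ with corner weights $x_\kappa,x'_\kappa$, put
\[
\rho=2\zeta-\sum_\kappa x_\kappa D_\kappa,\qquad \rho'=2\zeta'-\sum_\kappa x'_\kappa D_\kappa,
\]
so that $4\beta(\zeta,\zeta')=\beta(\rho,\rho')$. The curves $\rho,\rho'$ are cornerless. Hence $h(\rho)=h(\rho')=0$, and $\ip{\rho}{\rho'}=0$ by Lemma~\ref{Lem:Reflection}. Therefore $\beta(\zeta,\zeta')=0$.
\end{proof}

\section{Matrix entries as intersection numbers}\label{Sec:Matrix}

The rows of the Neumann--Zagier matrix, and of its extension in \cite[Section~8]{MP}, list the coordinates of holonomies of curves in the basis $\ba_t,\bb_t$ of $\V$. Dumbbells give each of these entries a geometric meaning. In each tetrahedron $t$, choose a corner branch at an edge labelled $a$ and one at an edge labelled $b$, and let $A_t$ and $B_t$ be their dumbbells.

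\begin{corollary}
Every curve $\zeta$ satisfies
\[
h(\zeta)=\sum_t\big((\zeta\cdot B_t)\,\ba_t+(A_t\cdot\zeta)\,\bb_t\big).
\]
Moreover, $h(\zeta)=0$ if and only if $\zeta\cdot\zeta'=0$ for every curve $\zeta'$.
\end{corollary}

\begin{proof}
We have $h(A_t)=2\ba_t$ and $h(B_t)=2\bb_t$. By Lemma~\ref{Lem:Dumbbell}, $\zeta\cdot B_t=\omega(h(\zeta),\bb_t)$ and $A_t\cdot\zeta=\omega(\ba_t,h(\zeta))$, and these are the coefficients of $\ba_t$ and $\bb_t$ in $h(\zeta)$. This gives the formula, and with it the ``if'' direction. The ``only if'' direction follows from Theorem~\ref{Thm:Main}.
\end{proof}

\end{document}
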